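\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\varep}{\varepsilon}
\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\newcommand{\tc}{\tilde{c}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\hv}{\hat{\vartheta}}
\newcommand{\tv}{\tilde{\vartheta}}

\begin{document}
\title{Mock Maass Forms by Unfolding}
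\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Li and Roehrig on mock Maass forms whose Fourier coefficients are logarithms of real quadratic numbers.
A single substitution turns their theta integral into the convolution of a step function with an even kernel, from which one reads off both the harmonic and the non-harmonic part.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Co88}, Cohen assembled the coefficients $T(n)$ of two $q$-hypergeometric series $\sigma$ and $\sigma^*$ into the Maass form
\[
\varphi_0(\tau)=\sqrt v\sum_{n\in 1+24\Zb}T(n)\,e^{2\pi i nu/24}K_0(2\pi|n|v/24)\qquad(\tau=u+iv\in\Hb).
\]
It is \emph{harmonic}, by which we mean that it is annihilated by
\[
\tD:=v^2(\partial_u^2+\partial_v^2)+\tfrac14 .
\]
Zwegers \cite{Zw12} attached a harmonic series $\Phi^{c_1,c_2}_{a,b}$ of the same shape to a lattice of signature $(1,1)$ and two negative lines $c_1,c_2$.
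Such a series is usually not modular, but adding a correction $\varphi^{c_1}-\varphi^{c_2}$ produces a modular function $\hat\Phi^{c_1,c_2}_{a,b}$.
Its image under $\tD$ involves one theta series $\theta^{(1,1)}$ for each of the two lines.

Using theta integrals in the manner of \cite{FK17,CL20}, Li and Roehrig \cite{LR25} separated the two lines: they wrote $\hat\Phi^{c_1,c_2}_{h,0}$ as a difference of modular forms that depend on one line each.
The purpose of this paper is to give a simpler proof of their result, which reads as follows.
The notation is explained in Sections \ref{sec:prelim} and \ref{sec:mock}.

\begin{thm}[Theorems 1.1 and 3.7 of \cite{LR25}]\label{thm:intro}
Let $L$ be an even anisotropic lattice of signature $(1,1)$, with real quadratic field $F$ and unit $\varep_L>1$, and put $\ell:=\log\varep_L$.
For every $t>0$, the functions
\begin{equation}\label{eq:tv}
\tv_{L+h}(\tau,t):=\int_t^{t\varep_L}\theta_{L+h}(\tau,r)\log r\,\frac{dr}{r}\qquad(h\in L^*/L)
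\end{equation}
are the components of a real-analytic modular form of weight $0$ with the following properties.
\begin{enumerate}
\item We have $\tv_{L+h}(\tau,t)=\tv^+_{L+h}(\tau,t)-\ell\,\varphi^{c(t)}_{L+h}(\tau)$, where $\tv^+_{L+h}$ is the harmonic series with the coefficients $\tc_t$ of \eqref{eq:tc}. Twice each of its non-constant coefficients is the logarithm of an element of $F$.
\item For $c_i=c(t_i)$ with $t_1,t_2>0$, we have
\begin{align*}
\tv_{L+h}(\tau,t_2)-\tv_{L+h}(\tau,t_1)&=\ell\,\hat\Phi^{c_1,c_2}_{h,0}(\tau),\\
\tv^+_{L+h}(\tau,t_2)-\tv^+_{L+h}(\tau,t_1)&=\ell\,\Phi^{c_1,c_2}_{h,0}(\tau).
\end{align*}
\item We have $\tD\tv_{L+h}(\tau,t)=-2\pi\ell\,\theta^{(1,1)}_{L+h}(\tau,t)$.
\end{enumerate}
\end{thm}

\begin{rmk}
We refer throughout to the arXiv version of \cite{LR25}.
The constants above are those of Theorem 3.7 there.
They are suppressed in Theorem 1.1 there: the preimage of $\theta^{(1,1)}$ is $-\tv/(2\pi\ell)$, and the function whose differences give $\hat\Phi$ is $\tv/\ell$.
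When $h\in L$, the symbol $K_0(0)$ in \cite{LR25} has to be read as $1$ rather than $0$.
\end{rmk}

The proof of (1) in \cite{LR25} is indirect.
For each orbit of the unit group, two series are shown to solve the same inhomogeneous Bessel equation.
Their difference decays, so it is a multiple of $K_0$, and the multiple is found from asymptotics of incomplete Bessel integrals as $v\to\infty$.
Parts (2) and (3) are then deduced from (1), a count of lattice points by cases, and two theorems of Zwegers.

We use instead that $t\mapsto\tc_t$ is a step function whose increments are Zwegers' coefficients.
Unfolding \eqref{eq:tv} gives the convolution of this step function with an even kernel, because the only other term is odd.
The value of the step function at the centre of the kernel yields $\tv^+$, and its increments yield $\varphi^{c(t)}$.
No differential equation is solved and no asymptotics are needed.
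The only result on modular forms that we quote is the transformation law of the Siegel theta function.
In particular, the two theorems of Zwegers are not used, and in our setting they follow as Corollary \ref{cor:Zw}.

The integral \eqref{eq:tv} and the formula for $\tc_t$ are due to Li and Roehrig.
Unfolding over units goes back to Hecke \cite{He27}, and without the logarithm it gives the forms of Maass \cite{Ma49}.
The same change of variable occurs in \cite{LR25}, as a step in computing the limit $v\to\infty$.
Our use of it is modelled on the description of the error function as the convolution of $\sgn$ with a Gaussian, as in \cite{ABMP18}.
The integration by parts that proves (3) is a special case of Lemma 4.2 of \cite{LR25}, which comes after the main theorem there and is not used in its proof.

Section \ref{sec:prelim} sets up the theta kernel.
Section \ref{sec:mock} recalls Zwegers' functions and proves the identities in (1) and (2).
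Section \ref{sec:Delta} applies $\tD$ and completes the proof.

\section{Preliminaries}\label{sec:prelim}
In this section, we fix notation and write each term of the Siegel theta function as a translate of an even kernel. We put $\ebf(z):=e^{2\pi iz}$ and $\sgn(0):=0$.

Let $L$ be an even anisotropic lattice of signature $(1,1)$, with quadratic form $Q$, bilinear form $B$ and dual lattice $L^*$.
By diagonalizing $Q$, we identify $L\otimes\Qb$ with a real quadratic field $F\subset\Rb$ so that $Q(\lambda)=\kappa\lambda\lambda'$, where $\kappa\in\Qb_{>0}$ and $\lambda'$ is the conjugate of $\lambda$.
Fix any totally positive unit $\varep_L>1$ that preserves every coset $L+h$ with $h\in L^*$.
Such units exist: if $N\Oc_F\subset L\subset L^*\subset N^{-1}\Oc_F$, take one that is congruent to $1$ modulo $N^2$.
The lattices and units of \cite{LR25} are of this kind.
We write $\Gamma_L:=\varep_L^{\Zb}$ and $\ell:=\log\varep_L$, and the letter $\Lambda$ always denotes a $\Gamma_L$-orbit in $L+h$.

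For $t>0$, set
\[
\lambda_t^\pm:=\tfrac{\sqrt\kappa}{2}\lp\lambda't\pm\lambda t^{-1}\rp,\qquad\text{so that}\qquad Q(\lambda)=(\lambda_t^+)^2-(\lambda_t^-)^2,
\]
and let $c(t)\subset L\otimes\Rb$ be the negative line $\lambda_t^+=0$.
The two theta functions in Theorem \ref{thm:intro} are
\begin{align*}
\theta_{L+h}(\tau,t)&:=v^{1/2}\sum_{\lambda\in L+h}\ebf\lp(\lambda_t^+)^2\tau-(\lambda_t^-)^2\bar\tau\rp,\\
\theta^{(1,1)}_{L+h}(\tau,t)&:=v^{3/2}\sum_{\lambda\in L+h}\lambda_t^+\lambda_t^-\,\ebf\lp(\lambda_t^+)^2\tau-(\lambda_t^-)^2\bar\tau\rp.
\end{align*}
Their terms have Gaussian decay in $\lambda$, uniformly on a complex neighbourhood of any given $(u,v,t)$.
So they are real-analytic, and may be differentiated, or integrated over compact intervals, term by term.
From $(\varep_L\lambda)^\pm_{t\varep_L}=\lambda_t^\pm$ and $t\partial_t\lambda_t^\pm=\lambda_t^\mp$, we get
\begin{equation}\label{eq:period}
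\theta_{L+h}(\tau,t\varep_L)=\theta_{L+h}(\tau,t),\qquad
t\partial_t\theta_{L+h}=-8\pi\,\theta^{(1,1)}_{L+h}.
\end{equation}
For each $t$, the functions $f_h=\theta_{L+h}(\cdot,t)$ satisfy the classical transformation law (see Theorem 4.1 of \cite{Bo98})
\begin{equation}\label{eq:modular}
\begin{split}
f_h(\tau+1)&=\ebf(Q(h))f_h(\tau),\\
f_h(-1/\tau)&=|L^*/L|^{-1/2}\sum_{k\in L^*/L}\ebf(-B(h,k))f_k(\tau).
\end{split}
\end{equation}
A family of real-analytic functions satisfying \eqref{eq:modular} is what we call a real-analytic modular form of weight $0$.

Recall that $K_0(z)=\int_0^\infty e^{-z\cosh T}dT$. For real $m\ne0$, define
\begin{equation}\label{eq:g}
\begin{split}
g_m(\tau,y)&:=\sqrt v\,\ebf(mu)\,e^{-2\pi|m|v\cosh 2y},\\
W_m(\tau)&:=\int_\Rb g_m(\tau,y)\,dy=\sqrt v\,\ebf(mu)K_0(2\pi|m|v),
\end{split}
\end{equation}
and set $W_0(\tau):=\sqrt v$. The kernel $g_m$ is even in $y$.
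To each $\lambda\neq0$ we attach the point
\[
t_\lambda:=|\lambda/\lambda'|^{1/2},\qquad\text{which satisfies}\qquad t_{\varep_L\lambda}=\varep_Lt_\lambda .
\]
Since $(\lambda_t^+)^2+(\lambda_t^-)^2=\frac12|Q(\lambda)|(t_\lambda^2/t^2+t^2/t_\lambda^2)$, we have
\begin{equation}\label{eq:theta-g}
\theta_{L+h}(\tau,t)=\delta_{h\in L}\sqrt v+\sum_{0\ne\lambda\in L+h}g_{Q(\lambda)}\big(\tau,\log(t_\lambda/t)\big).
\end{equation}

Finally, every non-zero orbit contains a $\lambda$ with $1\le t_\lambda<\varep_L$, and then $\kappa\lambda^2$ and $\kappa(\lambda')^2$ are at most $\varep_L^2|Q(\lambda)|$.
Hence there are $O(X)$ orbits with $0<|Q(\Lambda)|\le X$, and these values $|Q(\Lambda)|$ are bounded away from $0$.
As $\cosh 2y\ge1+2y^2$, it follows that
\begin{equation}\label{eq:summable}
\sum_{\Lambda\ne\{0\}}\int_\Rb(1+|y|)\,|g_{Q(\Lambda)}(\tau,y)|\,dy<\infty .
\end{equation}

\section{Mock Maass Forms}\label{sec:mock}
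In this section, we first express Zwegers' functions through the points $t_\lambda$, and then unfold the integral \eqref{eq:tv}.

\subsection{Theta Functions Attached to Two Lines}
Let $c_i=c(t_i)$. Zwegers' completed function is
\[
\hat\Phi^{c_1,c_2}_{h,0}(\tau):=\sqrt v\sum_{\lambda\in L+h}\ebf(Q(\lambda)\tau)\int_{t_1}^{t_2}e^{-4\pi v(\lambda_r^-)^2}\frac{dr}{r}.
\]
Because $(\lambda_r^+)^2\tau-(\lambda_r^-)^2\bar\tau=Q(\lambda)\tau+2iv(\lambda_r^-)^2$, it equals the theta integral
\begin{equation}\label{eq:hv}
\hv^{c_1,c_2}_{L+h}(\tau):=\int_{t_1}^{t_2}\theta_{L+h}(\tau,r)\frac{dr}{r},
\end{equation}
as observed in \cite{LR25}. Zwegers' harmonic series, with the constant term of \cite{LR25} included, and his correction term are
\[
\Phi^{c_1,c_2}_{h,0}(\tau):=\sum_{\lambda\in L+h}a_\lambda(t_1,t_2)W_{Q(\lambda)}(\tau),\qquad
\varphi^{c(t)}_{L+h}(\tau):=\sum_{0\ne\lambda\in L+h}\beta_\lambda(\tau,t).
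\]
Here $a_0(t_1,t_2):=\log(t_2/t_1)$, and for $\lambda\neq0$
\begin{align*}
a_\lambda(t_1,t_2)&:=\tfrac12\big(\sgn(t_2-t_\lambda)-\sgn(t_1-t_\lambda)\big),\\
\beta_\lambda(\tau,t)&:=\sgn(t-t_\lambda)\int_{|\log(t_\lambda/t)|}^\infty g_{Q(\lambda)}(\tau,y)\,dy.
\end{align*}
Convergence is checked after Lemma \ref{lemma:step}.

\begin{rmk}
In \cite{Zw12,LR25}, these definitions are phrased through the signs of $\lambda_t^\pm$.
For $\pm Q(\lambda)>0$, the coefficient $a_\lambda$ is given as $\frac12\sgn(t_2-t_1)(1-\sgn(\lambda^\mp_{t_1}\lambda^\mp_{t_2}))$.
The term $\beta_\lambda$ is given by applying $\int_t^\infty\frac{dr}r$, $-\int_0^t\frac{dr}r$ or $0$ to the $\lambda$-th term of $\theta_{L+h}(\tau,r)$, according as $\lambda_t^+\lambda_t^-$ is positive, negative or zero.
The two versions agree, since for $\pm Q(\lambda)>0$
\[
\lambda_t^\mp=\frac{\sqrt\kappa\,\lambda'}{2t}(t^2-t_\lambda^2),\qquad
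\lambda_t^\pm=\frac{\sqrt\kappa\,\lambda'}{2t}(t^2+t_\lambda^2).
\]
\end{rmk}

The correction term is itself an average of the coefficients $a_\lambda$:
\begin{equation}\label{eq:beta}
\beta_\lambda(\tau,t)=-\int_\Rb a_\lambda(t,te^y)\,g_{Q(\lambda)}(\tau,y)\,dy .
\end{equation}
To see this, put $y_0=\log(t_\lambda/t)$.
Away from $y=y_0$, the function $a_\lambda(t,te^y)$ is the indicator of $(y_0,\infty)$ if $y_0>0$, minus the indicator of $(-\infty,y_0)$ if $y_0<0$, and $\frac12\sgn(y)$ if $y_0=0$.
Now use that the kernel is even.

\subsection{Theta Functions Attached to One Line}
Let $\Bb_1$ be the function of period $1$ with $\Bb_1(0)=0$ and $\Bb_1(x)=x-\frac12$ for $0<x<1$.
The coefficients of Li and Roehrig are
\begin{equation}\label{eq:tc}
\tc_t(\Lambda):=
\begin{cases}
\log t+\dfrac\ell2+\ell\,\Bb_1\lp\dfrac{\log(t_\lambda/t)}{\ell}\rp&\text{if }\Lambda=\Gamma_L\lambda\ne\{0\},\\[2ex]
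\ell\lp\log t+\dfrac\ell2\rp&\text{if }\Lambda=\{0\},
\end{cases}
\end{equation}
and their generating series is
\[
\tv^+_{L+h}(\tau,t):=\sum_{\Lambda\in\Gamma_L\backslash(L+h)}\tc_t(\Lambda)\,W_{Q(\Lambda)}(\tau).
\]
For $0\neq\lambda\in\Lambda$, the definition says that
\begin{equation}\label{eq:tc2}
\tc_t(\Lambda)=
\begin{cases}
\log t_\lambda&\text{if }t<t_\lambda<t\varep_L,\\
\log t_\lambda+\ell/2&\text{if }t=t_\lambda .
\end{cases}
\end{equation}

\begin{lemma}\label{lemma:step}
For every orbit $\Lambda$ and all $t_1,t_2>0$, we have
\[
\tc_{t_2}(\Lambda)-\tc_{t_1}(\Lambda)=\ell\sum_{\lambda\in\Lambda}a_\lambda(t_1,t_2).
\]
\end{lemma}
\begin{proof}
For $\Lambda=\{0\}$, both sides are $\ell\log(t_2/t_1)$.
Otherwise, by \eqref{eq:tc2} and the definition of $a_\lambda$, both sides are step functions of $t_2$.
Both jump exactly at the points $t_\lambda$ with $\lambda\in\Lambda$, each time by $\ell$, and take the middle value there.
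Both vanish at $t_2=t_1$.
\end{proof}

For $\Lambda\ne\{0\}$, we have $0<\tc_t(\Lambda)-\log t<\ell$. Also $\sum_{\lambda\in\Lambda}|a_\lambda(t,te^y)|\le1+|y|/\ell$, since the points $\log t_\lambda$ are spaced $\ell$ apart.
By \eqref{eq:summable} and \eqref{eq:beta}, the series $\tv^+$, $\Phi$ and $\varphi$ therefore converge absolutely, and the sums and integrals below may be interchanged.

\begin{prop}\label{prop:unfold}
Let $\Lambda\ne\{0\}$ and $m=Q(\Lambda)$. For every $t>0$, we have
\begin{align*}
\sum_{\lambda\in\Lambda}\int_t^{t\varep_L}g_m\big(\tau,\log(t_\lambda/r)\big)\log r\,\frac{dr}{r}
&=\int_\Rb\tc_{te^y}(\Lambda)\,g_m(\tau,y)\,dy\\
&=\tc_t(\Lambda)W_m(\tau)-\ell\sum_{\lambda\in\Lambda}\beta_\lambda(\tau,t).
\end{align*}
\end{prop}
\begin{proof}
Substitute $y=\log(t_\lambda/r)$ in the term indexed by $\lambda$.
The range $t<r<t\varep_L$ becomes the interval of those $y$ with
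\[
te^y<t_\lambda<te^y\varep_L .
\]
On this interval, \eqref{eq:tc2} gives
\[
\log r=\log t_\lambda-y=\tc_{te^y}(\Lambda)-y .
\]
As $\lambda$ runs through $\Lambda$, these intervals tile $\Rb$ up to their endpoints.
The left-hand side is thus $\int_\Rb(\tc_{te^y}(\Lambda)-y)\,g_m(\tau,y)\,dy$.
Since $y\,g_m(\tau,y)$ is odd, the first equality follows.
For the second, insert
\[
\tc_{te^y}(\Lambda)=\tc_t(\Lambda)+\ell\sum_{\lambda\in\Lambda}a_\lambda(t,te^y)
\]
from Lemma \ref{lemma:step}, and integrate using \eqref{eq:g} and \eqref{eq:beta}.
\end{proof}

Summing over the orbits, we obtain all the assertions of Theorem \ref{thm:intro} that do not involve $\tD$.

\begin{thm}\label{thm:main}
For every $t>0$, the family $(\tv_{L+h}(\cdot,t))_h$ is a real-analytic modular form of weight $0$, and
\begin{equation}\label{eq:decomp}
\tv_{L+h}(\tau,t)=\tv^+_{L+h}(\tau,t)-\ell\,\varphi^{c(t)}_{L+h}(\tau).
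\end{equation}
For $m\neq0$, the coefficient of $W_m$ in $\tv^+_{L+h}$ is $\frac12\log\alpha$ for some positive $\alpha\in F$.
Moreover, for $c_i=c(t_i)$,
\begin{align}
\tv_{L+h}(\tau,t_2)-\tv_{L+h}(\tau,t_1)&=\ell\,\hv^{c_1,c_2}_{L+h}(\tau)=\ell\,\hat\Phi^{c_1,c_2}_{h,0}(\tau),\label{eq:diff}\\
\tv^+_{L+h}(\tau,t_2)-\tv^+_{L+h}(\tau,t_1)&=\ell\,\Phi^{c_1,c_2}_{h,0}(\tau).\label{eq:diff+}
\end{align}
\end{thm}
\begin{proof}
Integration over a compact interval preserves real-analyticity and the linear relations \eqref{eq:modular}.
To get \eqref{eq:decomp}, insert \eqref{eq:theta-g} into \eqref{eq:tv} and apply Proposition \ref{prop:unfold} to each non-zero orbit.
The zero vector, if present, contributes $\sqrt v\int_t^{t\varep_L}\log r\,\frac{dr}r=\tc_t(\{0\})W_0(\tau)$.
For $m\ne0$, there are finitely many orbits with $Q(\Lambda)=m$, and by \eqref{eq:tc2} each $\exp(2\tc_t(\Lambda))$ is $|\lambda/\lambda'|$ or $\varep_L|\lambda/\lambda'|$ for some $\lambda\in\Lambda$.

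By the periodicity in \eqref{eq:period}, differentiating \eqref{eq:tv} gives
\[
t\partial_t\tv_{L+h}(\tau,t)=\big(\log(t\varep_L)-\log t\big)\theta_{L+h}(\tau,t)=\ell\,\theta_{L+h}(\tau,t).
\]
In view of \eqref{eq:hv}, this is \eqref{eq:diff}.
Equation \eqref{eq:diff+} is Lemma \ref{lemma:step}, multiplied by $W_{Q(\Lambda)}$ and summed over $\Lambda$.
\end{proof}

\begin{exmp}
Take $F=\Qb(\sqrt6)$, $L=2\Oc_F$, $Q=\Nm/2$, $\varep_L=49+20\sqrt6$ and $h=\frac12+\frac{\sqrt6}{12}$.
Then $Q(h)=\frac5{48}$ and $t_h^2=\frac{7+2\sqrt6}5$.
As $1<t_h<\varep_L$, the orbit of $h$ contributes
\[
\frac12\log\lp\frac{7+2\sqrt6}5\rp W_{5/48}(\tau)
\]
to $\tv^+_{L+h}(\tau,1)$.
This matches Example 3.9 of \cite{LR25}, where the series is evaluated at $48\tau$ and divided by $\sqrt{12}$.
As $t$ grows, this coefficient increases by $\ell$ each time $t$ passes a point of $t_h\varep_L^\Zb$.
\end{exmp}

\section{Images under $\tD$}\label{sec:Delta}
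In this section, we finish the proof of Theorem \ref{thm:intro}. We start from the well-known differential equation of the theta kernel, written for a single term.

\begin{lemma}\label{lemma:Delta}
For $m\ne0$, we have $4\tD g_m=\partial_y^2g_m$.
\end{lemma}
\begin{proof}
Put $z=2\pi|m|v$. Differentiating \eqref{eq:g} gives
\[
v^2\partial_u^2g_m=-z^2g_m,\qquad
\lp v^2\partial_v^2+\tfrac14\rp g_m=(z^2\cosh^22y-z\cosh2y)g_m .
\]
The sum of these is $(z^2\sinh^22y-z\cosh2y)g_m=\frac14\partial_y^2g_m$.
\end{proof}

\begin{prop}\label{prop:Delta}
For every $t>0$, we have
\[
\tD\tv^+_{L+h}(\tau,t)=0,\qquad \tD\tv_{L+h}(\tau,t)=-2\pi\ell\,\theta^{(1,1)}_{L+h}(\tau,t).
\]
\end{prop}
\begin{proof}
We have $\tD\sqrt v=0$, and integrating Lemma \ref{lemma:Delta} over $y\in\Rb$ gives $\tD W_m=0$ for $m\neq0$.
The coefficients of $\tv^+_{L+h}$ grow at most polynomially in $|m|$, while $W_m$ and its derivatives decay exponentially, locally uniformly in $\tau$.
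So the first equation holds term by term.

Next, let $f(x):=\theta_{L+h}(\tau,e^x)$. It satisfies $4\tD f=f''$ by \eqref{eq:theta-g} and Lemma \ref{lemma:Delta}, and has period $\ell$ by \eqref{eq:period}. Hence
\[
4\tD\tv_{L+h}(\tau,t)=\int_{\log t}^{\log t+\ell}xf''(x)\,dx
=\Big[xf'(x)-f(x)\Big]_{\log t}^{\log t+\ell}=\ell f'(\log t).
\]
By \eqref{eq:period} again, $f'(\log t)=-8\pi\theta^{(1,1)}_{L+h}(\tau,t)$.
\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prop:Delta} together prove Theorem \ref{thm:intro}.
They also give the cases of Theorems 2.6 and 2.7 of \cite{Zw12} on which the proof in \cite{LR25} relies.

\begin{cor}[Zwegers]\label{cor:Zw}
For $c_i=c(t_i)$, we have
\[
\hat\Phi^{c_1,c_2}_{h,0}=\Phi^{c_1,c_2}_{h,0}+\varphi^{c_1}_{L+h}-\varphi^{c_2}_{L+h},\qquad
\tD\varphi^{c_i}_{L+h}(\tau)=2\pi\,\theta^{(1,1)}_{L+h}(\tau,t_i).
\]
\end{cor}
\begin{proof}
For the first identity, subtract \eqref{eq:diff+} from \eqref{eq:diff} and use \eqref{eq:decomp}.
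For the second, apply $\tD$ to \eqref{eq:decomp} and use Proposition \ref{prop:Delta}.
\end{proof}

\begin{thebibliography}{ABMP18}

\bibitem[ABMP18]{ABMP18}
Sergei Alexandrov, Sibasish Banerjee, Jan Manschot, and Boris Pioline.
\newblock Indefinite theta series and generalized error functions.
\newblock {\em Selecta Math. (N.S.)}, 24:3927--3972, 2018. arXiv:1606.05495.

\bibitem[Bor98]{Bo98}
Richard~E. Borcherds.
\newblock Automorphic forms with singularities on {G}rassmannians.
\newblock {\em Invent. Math.}, 132:491--562, 1998.

\bibitem[CL20]{CL20}
Pierre Charollois and Yingkun Li.
\newblock Harmonic {M}aass forms associated to real quadratic fields.
\newblock {\em J. Eur. Math. Soc.}, 22(4):1115--1148, 2020.

\bibitem[Coh88]{Co88}
Henri Cohen.
\newblock $q$-identities for {M}aass waveforms.
\newblock {\em Invent. Math.}, 91(3):409--422, 1988.

\bibitem[FK17]{FK17}
Jens Funke and Stephen~S. Kudla.
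\newblock Mock modular forms and geometric theta functions for indefinite quadratic forms.
\newblock {\em J. Phys. A}, 50(40):404001, 2017.

\bibitem[Hec27]{He27}
Erich Hecke.
\newblock Zur {T}heorie der elliptischen {M}odulfunktionen.
\newblock {\em Math. Ann.}, 97:210--242, 1927.

\bibitem[LR25]{LR25}
Yingkun Li and Christina Roehrig.
\newblock Mock {M}aass forms revisited.
\newblock {\em Q. J. Math.}, 2025, doi:10.1093/qmath/haaf006. arXiv:2304.10797.

\bibitem[Maa49]{Ma49}
Hans Maass.
\newblock \"{U}ber eine neue {A}rt von nichtanalytischen automorphen {F}unktionen und die {B}estimmung {D}irichletscher {R}eihen durch {F}unktionalgleichungen.
\newblock {\em Math. Ann.}, 121:141--183, 1949.

\bibitem[Zwe12]{Zw12}
Sander~P. Zwegers.
\newblock Mock {M}aass theta functions.
\newblock {\em Q. J. Math.}, 63(3):753--770, 2012.

\end{thebibliography}
\end{document}
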